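# Perspective Functions and Nonpositive Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Integrating a perspective function with nonlinear scaling along paths of functions produces a distance. We prove that, for a quadratic base function and any concave scaling function, this distance has nonpositive curvature in the sense of Alexandrov. The result holds in every dimension and requires no smoothness. As a consequence, transport distances with concave mobility on an interval define Hadamard spaces. On a cube of higher dimension, we show that they have no upper curvature bound unless the mobility, assumed smooth, is constant. We also prove that the $L^2$ metric on the Cauchy hypersurfaces of a spatially compact globally hyperbolic spacetime has a Hadamard completion.

## 1 Introduction

This paper determines the sign of the curvature of the distances defined below. Throughout, $\Sigma$ is a compact connected Riemannian manifold, possibly with boundary, and $\mathcal O$ is an open subset of $\{(x,r,y)\mid x\in\Sigma,\ r\in\mathbb R,\ y\in T_x^*\Sigma\}$. Its *fibers*, obtained by fixing $(x,r)$, are assumed to be convex.

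**Definition 1.1.** A *scaling function* is a continuous function $s\colon\mathcal O\to\,]0,+\infty[$ which is concave on every fiber. If $C\subset\mathcal O$ is compact with convex fibers, $\mathcal U_C$ is the set of Lipschitz functions $u\colon\Sigma\to\mathbb R$ such that $(x,u(x),\nabla u(x))\in C$ a.e. The union of these sets is $\mathcal U$. A *path* from $u$ to $v$ is a Lipschitz function $U\colon[0,1]\times\Sigma\to\mathbb R$ such that $U(0)=u$, $U(1)=v$, and all the slices $U(t)$ lie in one set $\mathcal U_C$. For $p\in[2,+\infty[$, set

$$
\mathcal A_p(U)=\int_0^1\!\!\int_\Sigma s(x,U,\nabla U)\left|\frac{\partial_tU}{s(x,U,\nabla U)}\right|^p dx\,dt,
\qquad D_p(u,v)=\inf_U\mathcal A_p(U)^{1/p},
\tag{1.1}
$$

where the infimum is over the paths from $u$ to $v$.

The integrand in (1.1) is the perspective of $|\cdot|^p$ with respect to $s$, in the sense of Briceño-Arias, Combettes, and Silva [5]. Concavity is the natural hypothesis here: by [5, Theorem 5.2], this perspective depends on a scaling function only through a concave envelope.

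A main application in [5] is the action $\iint|j|^2/\mathsf m(\rho)$, where $\mathsf m$ is a concave mobility. It defines the transport distances of Dolbeault, Nazaret, and Savaré [12], which are used in the analysis and computation of gradient flows [9, 10]. On an interval, they take the form (1.1) in terms of distribution functions. For $\mathsf m(\rho)=\rho$, one obtains the Wasserstein space, which is flat over an interval and nonnegatively curved in higher dimensions [1, 16, 20]. For nonlinear mobilities, Alexandrov curvature was left open in [9]. Li [14] computed the formal curvature tensor and found that, in dimension one, its sign is determined by that of $\mathsf m''$.

A second instance of (1.1) is the $L^2$ metric on the compact spacelike Cauchy hypersurfaces of a spacetime. Monclair [19] proved that its distance separates points and that its sectional curvature is nonpositive. The analogous distance in Riemannian signature vanishes [18].

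These curvature computations are infinitesimal, and they do not yield triangle comparison. Indeed, the geodesic equation is a degenerate elliptic equation, so there is no smooth exponential map to work with. For Kähler metrics, the corresponding step was taken by Calabi and Chen [8] using estimates for the complex Monge–Ampère equation.

We prove that $D_2$ is nonpositively curved in the metric sense for every scaling function. The proof does not use the geodesic equation. Given paths along the four sides of a quadrilateral, we construct explicit paths along its two diagonals and compare the actions pointwise. This gives Enflo's quadrilateral inequality [13], which characterizes nonpositive curvature by a theorem of Berg and Nikolaev [3].

Section 2 collects notation and background. In Section 3, the action is rewritten in terms of passage times, and Section 4 contains the construction of the diagonals. The main theorem is proved in Section 5. In Section 6, we classify the upper curvature bounds of transport distances on cubes and treat Cauchy hypersurfaces. Section 7 lists remaining questions.

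## 2 Notation and preliminary results

### 2.1 Notation

We write $u\vee v=\max\{u,v\}$ and $u\wedge v=\min\{u,v\}$. The region between two graphs is

$$
R(u,v)=\{(x,r)\in\Sigma\times\mathbb R\mid (u\wedge v)(x)<r<(u\vee v)(x)\},
$$

equipped with the measure $dx\,dr$. We also use paths parametrized by $[0,2]$. A path $U$ is *monotone* if each function $t\mapsto U(t,x)$ is monotone, in a direction which may depend on $x$.

Concatenating two paths and optimizing their durations shows that $D_p$ satisfies the triangle inequality. A *component* of a pseudodistance with values in $[0,+\infty]$ is a class of points at finite distance from each other, in which points at distance zero are identified. A *Hadamard space* is a complete CAT(0) space. See [6, 7] for curvature bounds in metric spaces.

### 2.2 Facts from analysis and geometry

**Lemma 2.1.** *Let $C\subset\mathcal O$ be compact with convex fibers. Then the supremum and the infimum of every nonempty family in $\mathcal U_C$ belong to $\mathcal U_C$.*

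*Proof.* Two Lipschitz functions have the same gradient a.e. on the set where they coincide. This settles finite families. Since $\mathcal U_C$ is bounded and equi-Lipschitz, it remains to show that it is closed under uniform convergence. Let $u_n\to u$. By Mazur's lemma, convex combinations of the tails of $(\nabla u_n)$ converge a.e. to $\nabla u$. Since $C$ is compact, for a.e. $x$ the distance from $\nabla u_n(x)$ to the convex fiber of $C$ over $(x,u(x))$ tends to $0$. Hence $\nabla u(x)$ lies in that fiber. ∎

The fiberwise convex hull of a compact subset of $\mathcal O$ is a compact subset of $\mathcal O$. Thus, finitely many paths can always be placed in the same set $\mathcal U_C$.

**Lemma 2.2.** *Let $(X,D)$ be a metric space. Suppose that, for all $u_1,\dots,u_4$ in $X$, the distances $D_{ij}=D(u_i,u_j)$ satisfy*

$$
D_{13}^2+D_{24}^2\le D_{12}^2+D_{23}^2+D_{34}^2+D_{41}^2.
\tag{2.1}
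$$

*Suppose also that, for all $u,v\in X$ and $\varepsilon>0$, there exists $w\in X$ such that $D(u,w)^2+D(w,v)^2\le D(u,v)^2/2+\varepsilon$. Then the completion of $X$ is a Hadamard space.*

*Proof.* Both properties pass to the completion. If $w$ and $w'$ correspond to $\varepsilon$ and $\varepsilon'$, then (2.1) applied to $(u,w,v,w')$ gives $D(w,w')^2\le\varepsilon+\varepsilon'$. These points therefore converge to a midpoint of $u$ and $v$. A complete space with midpoints is geodesic, and a geodesic space satisfying (2.1) is CAT(0) by [3]; see also [21]. ∎

The next two lemmas are needed only in dimension $d\ge2$ and for lower curvature bounds.

**Lemma 2.3.** *There is an absolute constant $c$ such that the following hold for quadruples of diameter $\delta$ sufficiently close to a given point of a metric space:*

(i) *If the curvature is at most $\kappa$ near that point, then (2.1) holds with $c|\kappa|\delta^4$ added to its right-hand side.*

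(ii) *If the curvature is at least $\kappa$ near that point, then $D_{12}^2+D_{23}^2+D_{31}^2\le3(D_{41}^2+D_{42}^2+D_{43}^2)+c|\kappa|\delta^4$.*

*Proof.* In each case, four-point comparison [6, 7] provides a quadruple in the model plane of curvature $\kappa$ for which the distances on the right are unchanged and those on the left are no smaller. Both inequalities hold in the Euclidean plane without an error term. Finally, a model ball of radius $O(\delta)$ is $(1+O(|\kappa|\delta^2))$-bi-Lipschitz to a Euclidean ball. ∎

**Lemma 2.4.** *Let $\alpha$ and $\beta$ be closed one-forms on a finite-dimensional Riemannian manifold with distance $D$, let $A$ and $B$ be the dual vector fields, and set $\mathcal R=\langle \mathrm{Riem}(A,B)B,A\rangle$. Then the following hold at every point:*

(i) $D(\exp hA,\exp hB)^2=h^2\|A-B\|^2-h^4\mathcal R/3+O(h^5)$.

(ii) *(Micheli–Michor–Mumford [17])* $\mathcal R=\mathcal R_1+\mathcal R_2-\frac34\|[A,B]\|^2$, *where*

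$$
\mathcal R_1=\tfrac12\big(AA\|\beta\|^2-(AB+BA)\langle\alpha,\beta\rangle+BB\|\alpha\|^2\big),\qquad
\mathcal R_2=\tfrac14\big(\|d\langle\alpha,\beta\rangle\|^2-\langle d\|\alpha\|^2,d\|\beta\|^2\rangle\big).
$$

Item (i) is the classical expansion of the distance in normal coordinates.

## 3 Monotone paths and passage times

We first separate upward and downward motion. Lattice decompositions of this kind are familiar in Kähler geometry [11].

**Lemma 3.1.** *Let $u$ and $v$ be in $\mathcal U$. Then the following hold:*

(i) *Let $V^+$ be a nondecreasing path from $u$ to $u\vee v$ and let $V^-$ be a nonincreasing path from $u$ to $u\wedge v$. Then $V^++V^--u$ is a monotone path from $u$ to $v$. It equals $V^+$ where $u\le v$, and $V^-$ where $u\ge v$.*

(ii) *For every path $U$ from $u$ to $v$, there is a monotone path $V$ from $u$ to $v$ such that $\mathcal A_p(V)\le\mathcal A_p(U)$.*

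*Proof.* (i): We have $V^-=u$ where $u\le v$, and $V^+=u$ where $u\ge v$. Each slice of the sum therefore has a.e. the value and the gradient of the corresponding slice of $V^+$ or $V^-$.

(ii): By Lemma 2.1, we can apply (i) to

$$
V^+(t)=(u\vee v)\wedge\max_{0\le t'\le t}U(t'),\qquad
V^-(t)=(u\wedge v)\vee\min_{0\le t'\le t}U(t').
$$

Let $V$ be the resulting path. Wherever $\partial_tV\neq0$, we have $V=U$. Hence the derivatives of $V$ and $U$ coincide a.e. on that set. ∎

**Lemma 3.2.** *Let $U$ be a monotone path from $u$ to $v$. Then the following hold:*

(i) *For a.e. $(x,r)\in R(u,v)$, there is a unique time $t=\tau_U(x,r)$ such that $U(t,x)=r$. Moreover, $U$ is differentiable at $(t,x)$, $\partial_tU(t,x)\ne0$, and $(x,r,\nabla U(t,x))\in\mathcal O$.*

(ii) *Set $e_U(x,r)=|\partial_tU(t,x)|/s(x,r,\nabla U(t,x))$ at such points, and $e_U=0$ outside $R(u,v)$. If $U$ is parametrized by $[0,1]$, then*

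$$
\mathcal A_p(U)=\int_{\Sigma\times\mathbb R}e_U^{\,p-1}\,dx\,dr.
\tag{3.1}
$$

*Proof.* The map $(t,x)\mapsto(x,U(t,x))$ is Lipschitz and has Jacobian $|\partial_tU|$. By the area formula, it sends null sets, as well as the set where $\partial_tU=0$, to null sets. A monotone function takes only once a value at which its derivative is nonzero. This proves (i), and the change of variable $r=U(t,x)$ proves (ii). ∎

We call $\tau_U$ the *passage time* and $e_U$ the *density* of $U$.

## 4 Merging two paths

Define $F\colon\,]0,2[^2\to\,]0,1[$ by

$$
F(a,b)=
\begin{cases}
\dfrac{ab}{a+b},&\text{if }a\vee b\le1;\\[3mm]
\dfrac{a\wedge b}{2-|a-b|},&\text{if }a\wedge b\le1\le a\vee b;\\[3mm]
1-\dfrac{(2-a)(2-b)}{4-a-b},&\text{if }1\le a\wedge b.
\end{cases}
\tag{4.1}
$$

This function comes from a parallelogram in $\mathbb R$. Travel from one vertex to the opposite one along each of the two pairs of sides, spending one unit of time on each side. If a point is reached at times $a$ and $b$, then uniform motion along the diagonal reaches it at time $F(a,b)$.

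Off the lines $a=1$ and $b=1$, denote the partial derivatives of $F$ by $F_1$ and $F_2$, and set

$$
(w_1,w_2)=
\begin{cases}
(1,1),&\text{if }a\vee b<1\text{ or }a\wedge b>1;\\
(b,\,2-a),&\text{if }b<1<a;\\
(2-b,\,a),&\text{if }a<1<b.
\end{cases}
\tag{4.2}
$$

**Lemma 4.1.** *The following hold:*

(i) *$F$ is continuous, it increases strictly in each variable, and $F(a,a)=a/2$.*

(ii) *On each segment parallel to $(1,1)$ which crosses the square, $F$ increases from $0$ to $1$, and $F_1+F_2\ge1/2$.*

(iii) $\sqrt{w_1F_1}+\sqrt{w_2F_2}=1$.

*Proof.* The formulas in (4.1) agree on their common boundaries. We have $F(a,b)=F(b,a)=1-F(2-a,2-b)$, so two cases suffice. If $a\vee b<1$, then

$$
(F_1,F_2)=\frac{(b^2,a^2)}{(a+b)^2}.
$$

If $b<1<a$, then

$$
(F_1,F_2)=\frac{(b,\,2-a)}{(2-a+b)^2}.
$$

All the claims follow from these expressions and (4.1). ∎

**Proposition 4.2.** *Let $P$ and $Q$ be monotone paths from $u$ to $v$, parametrized by $[0,2]$. Then there exists a monotone path $U$ from $u$ to $v$, parametrized by $[0,1]$, such that*

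$$
e_U\le w_1(\tau_P,\tau_Q)\,e_P+w_2(\tau_P,\tau_Q)\,e_Q\quad\text{a.e. on }R(u,v).
\tag{4.3}
$$

*Proof.* It is enough to treat the case $u\le v$. Indeed, this case applies to $P\vee u$ and $Q\vee u$ and, after changing $(r,y)$ into $(-r,-y)$, to $P\wedge u$ and $Q\wedge u$. Lemma 3.1(i) then joins the two resulting paths.

Suppose that $u\le v$, let the slices of $P$ and $Q$ lie in $\mathcal U_C$, and let $L$ be a Lipschitz constant of $P$ and $Q$ in time. For $t\in\,]0,1[$, set

$$
U(t)=\sup\{P(a)\wedge Q(b)\mid (a,b)\in\,]0,2[^2,\ F(a,b)\le t\}.
\tag{4.4}
$$

By Lemma 2.1, $U(t)\in\mathcal U_C$. If $t<F(a,b)\le t+h$, Lemma 4.1(ii) shows that decreasing both coordinates by the same amount, at most $2h$, brings $F$ down to $t$. Hence $0\le U(t+h)-U(t)\le2Lh$. The same lemma gives $F(a,b)\ge(a\wedge b)/2$, so that

$$
P(2t)\wedge Q(2t)\le U(t)\le u+2Lt.
$$

Since also $u\le U(t)\le v$, $U$ extends to a nondecreasing path from $u$ to $v$.

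If $F(a',b')\le F(a,b)$, then $a'\le a$ or $b'\le b$. Therefore

$$
P(a)\wedge Q(b)\le U(F(a,b))\le P(a)\vee Q(b).
\tag{4.5}
$$

Now fix $(x,r)\in R(u,v)$ at which Lemma 3.2(i) applies to $P$, $Q$, and $U$. Discarding a null set, assume that $x\notin\partial\Sigma$ and that $r$ differs from $P(1,x)$ and $Q(1,x)$. Set $a=\tau_P(x,r)$ and $b=\tau_Q(x,r)$. Then $F$ is differentiable at $(a,b)$, and (4.5) gives $\tau_U(x,r)=F(a,b)$. Below, derivatives of the three paths are evaluated at their respective passage times.

Take a curve $x(h)$ through $x$ with velocity $\dot x$, take $\dot r\in\mathbb R$, and define $\dot a$ and $\dot b$ by

$$
\partial_tP\,\dot a+\nabla P\cdot\dot x=\dot r=\partial_tQ\,\dot b+\nabla Q\cdot\dot x.
$$

At $(a+h\dot a,b+h\dot b,x(h))$, both outer terms in (4.5) equal $r+h\dot r+o(h)$. Consequently,

$$
\partial_tU\,(F_1\dot a+F_2\dot b)+\nabla U\cdot\dot x=\dot r.
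$$

Since $\dot x$ and $\dot r$ are arbitrary,

$$
\frac1{\partial_tU}=\frac{F_1}{\partial_tP}+\frac{F_2}{\partial_tQ},\qquad
\frac{\nabla U}{\partial_tU}=F_1\frac{\nabla P}{\partial_tP}+F_2\frac{\nabla Q}{\partial_tQ}.
$$

Thus $\nabla U$ is a convex combination of $\nabla P$ and $\nabla Q$, and the three covectors lie in the same fiber. Concavity of $s(x,r,\cdot)$ yields

$$
\frac1{e_U}\ge\frac{F_1}{e_P}+\frac{F_2}{e_Q}.
$$

Finally, by Lemma 4.1(iii) and the Cauchy–Schwarz inequality,

$$
1\le\Big(\frac{F_1}{e_P}+\frac{F_2}{e_Q}\Big)(w_1e_P+w_2e_Q)\le\frac{w_1e_P+w_2e_Q}{e_U}.
$$

This is (4.3). ∎

## 5 Nonpositive curvature

We can now prove the main result.

**Theorem 5.1.** *Let $s$ be a scaling function and let $p\in[2,+\infty[$. Then the following hold:*

(i) *For all $u_1,\dots,u_4$ in $\mathcal U$, with $u_5=u_1$,*

$$
D_p(u_1,u_3)^p+D_p(u_2,u_4)^p\le2^{p-2}\sum_{i=1}^4D_p(u_i,u_{i+1})^p.
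\tag{5.1}
$$

(ii) *The completion of every component of $(\mathcal U,D_2)$ is a Hadamard space.*

(iii) *Suppose that $s$ is bounded on $\mathcal O\cap\{|r|\le n\}$ for every $n$. Then $D_p$ separates points.*

(iv) *Suppose that $\partial\Sigma=\varnothing$. Then the smooth functions are dense in $(\mathcal U,D_p)$, and the distance between two of them is unchanged if only smooth paths are allowed.*

*Proof.* (i): We may assume that the right-hand side is finite. Take monotone paths along the four sides. Denote by $e_{ij}=e_{ji}$ their densities and by $\tau_{ij}=1-\tau_{ji}$ their passage times when they are traveled from $u_i$ to $u_j$.

Concatenate the sides from $u_1$ to $u_3$ through $u_2$, and truncate the result between $u_1\wedge u_3$ and $u_1\vee u_3$. This gives a path $P$ on $[0,2]$. It is monotone, as one sees by considering whether $u_2(x)$ lies below, between, or above $u_1(x)$ and $u_3(x)$. At a.e. point of $R(u_1,u_3)$, exactly one of the two sides crosses the level $r$, and accordingly

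$$
(\tau_P,e_P)=(\tau_{12},e_{12})\quad\text{or}\quad(\tau_P,e_P)=(1+\tau_{23},e_{23}).
$$

Define $Q$ in the same way through $u_4$. Proposition 4.2 produces a path from $u_1$ to $u_3$, with density $e_{13}$. Likewise, construct a path from $u_2$ to $u_4$ with density $e_{24}$, taking $P$ through $u_3$ and $Q$ through $u_1$.

Fix, outside a null set, a point $(x,r)$ at which $e_{13}+e_{24}>0$. Then $r$ separates the endpoints of at least one diagonal, so exactly two sides cross the level $r$. Let $e$ and $e'$ be their densities. We claim that

$$
e_{13}+e_{24}\le e+e'.
\tag{5.2}
$$

There are three cases.

- *The level $r$ separates the endpoints of only one diagonal.* The density of the other diagonal vanishes, and the other two vertices lie on the same side of $r$. Hence the passage times of $P$ and $Q$ are both less than $1$ or both greater than $1$. In this case, (4.3) is (5.2).

- *The level $r$ separates $u_1(x),u_2(x)$ from $u_3(x),u_4(x)$.* Set $\alpha=\tau_{14}$ and $\beta=\tau_{23}$. The pairs $(\tau_P,\tau_Q)$ for the two diagonals are $(1+\beta,\alpha)$ and $(\beta,1+\alpha)$. Hence
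$$
e_{13}\le\alpha e_{23}+(1-\beta)e_{14},\qquad e_{24}\le(1-\alpha)e_{23}+\beta e_{14}.
$$

- *The level $r$ separates $u_1(x),u_4(x)$ from $u_2(x),u_3(x)$.* Set $\alpha=\tau_{12}$ and $\beta=\tau_{43}$. The pairs are $(\alpha,1+\beta)$ and $(2-\beta,1-\alpha)$. Hence
$$
e_{13}\le(1-\beta)e_{12}+\alpha e_{34},\qquad e_{24}\le\beta e_{12}+(1-\alpha)e_{34}.
$$

In the last two cases, adding the inequalities gives (5.2). Since $p-1\ge1$, we deduce that

$$
e_{13}^{p-1}+e_{24}^{p-1}\le(e+e')^{p-1}\le2^{p-2}\big(e_{12}^{p-1}+e_{23}^{p-1}+e_{34}^{p-1}+e_{41}^{p-1}\big)\quad\text{a.e.}
$$

Integrate using (3.1), and take the infimum over the sides using Lemma 3.1(ii). This proves (5.1).

(ii): If $U$ is a path from $u$ to $v$, rescaling its two halves gives

$$
D_2(u,U(1/2))^2+D_2(U(1/2),v)^2\le\mathcal A_2(U)/2.
$$

The claim follows from (i) and Lemma 2.2.

(iii): A monotone path stays between its endpoints. Hence Lemma 3.1(ii) and Hölder's inequality give $\|u-v\|_{L^p}^p\le S^{p-1}D_p(u,v)^p$, where $S$ bounds $s$ over the corresponding range of heights.

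(iv): Let $u\in\mathcal U_C$, and let $C'\subset\mathcal O$ be a compact neighborhood of $C$ with convex fibers. Convolution in charts and a partition of unity give smooth functions $u_n$ converging uniformly to $u$. Up to a uniformly vanishing error, $\nabla u_n(x)$ is an average of values of $\nabla u$ at points near $x$. For large $n$, the segment from $u$ to $u_n$ therefore lies in $\mathcal U_{C'}$. Its action tends to $0$, which proves density.

Next, extend a path $U$ constantly outside $[0,1]$ and regularize it in the same way in $(t,x)$. We obtain smooth paths with slices in $\mathcal U_{C'}$, whose derivatives converge boundedly and a.e. to those of $U$. Their actions converge to $\mathcal A_p(U)$. If the endpoints of $U$ are smooth, they can be restored by adding smooth segments of vanishing action. The concatenated path can be made smooth by a change of time, at an arbitrarily small cost. ∎

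**Remark 5.2.** The constant $2^{p-2}$ in (5.1) is optimal. For $s\equiv1$, equality holds for the constant functions $(u_1,u_2,u_3,u_4)=(0,1,2,1)$.

## 6 Examples and applications

We begin with transport distances. Let $\Omega=\,]0,1[^d$ and $M\in\,]0,+\infty]$. A *mobility* is a continuous concave function $\mathsf m$ on $[0,M[$ which is positive on $]0,M[$, extended to $M$ by continuity if $M$ is finite. For finite nonnegative measures on $\overline\Omega$, set

$$
W(\mu,\mu')^2=\inf\left\{\int_0^1\!\!\int_\Omega\frac{|j|^2}{\mathsf m(\rho)}\ \middle|\ \partial_t\rho+\operatorname{div}j=0,\ \rho(0)=\mu,\ \rho(1)=\mu'\right\}.
\tag{6.1}
$$

There is no flux through the boundary. The integrand is understood as the perspective, and singular measures are charged through its recession function. If $M<+\infty$, only densities bounded by $M$ are admitted.

We use the following facts from [9, Section 3]; see also [12, 15]. The function $W$ is lower semicontinuous for weak\* convergence. Its components are complete geodesic spaces. When (6.1) is finite, it is attained by a curve whose action is constant in time.

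**Theorem 6.1.** *Suppose that $d=1$. Then, for every mobility, every component of $W$ is a Hadamard space.*

*Proof.* By Lemma 2.2, it suffices to prove (2.1). Let $\mu_1,\dots,\mu_4$ belong to one component. We may assume that their common mass lies in $]0,M[$, as otherwise the component is a point. In Definition 1.1, take $\Sigma=[0,1]$, $\mathcal O=\{0<y<M\}$, and $s(x,r,y)=\mathsf m(y)$.

Extend measures evenly and fluxes oddly to $\mathbb R/2\mathbb Z$, convolve them with the heat kernel at time $\varepsilon$, and restrict them to $[0,1]$. Let $\mu_i^\varepsilon$ be the resulting measures and let $u_i^\varepsilon$ be their distribution functions. We claim that

$$
W(\mu_i^\varepsilon,\mu_k^\varepsilon)\le D_2(u_i^\varepsilon,u_k^\varepsilon)\le W(\mu_i,\mu_k).
\tag{6.2}
$$

A monotone path $U$ from $u_i^\varepsilon$ to $u_k^\varepsilon$ is constant in time at $x=0$ and $x=1$. Hence $(\partial_xU,-\partial_tU)$ is admissible in (6.1) and has action $\mathcal A_2(U)$. By Lemma 3.1(ii), this proves the first inequality.

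For the second, regularize an optimal curve $(\rho,j)$ from $\mu_i$ to $\mu_k$. The action on the circle is convex, lower semicontinuous, and translation invariant, so convolution does not increase it. Since the kernel is positive, $\rho^\varepsilon$ takes its values in a compact subset of $]0,M[$. Since the action is constant in time and $\mathsf m$ grows at most linearly, the Cauchy–Schwarz inequality bounds the total variation of $j(t)$ uniformly. Hence $j^\varepsilon$ is bounded. It follows that $U(t,x)=\int_0^x\rho^\varepsilon(t,x')\,dx'$ is a path, with $\partial_tU=-j^\varepsilon$ and $\mathcal A_2(U)\le W(\mu_i,\mu_k)^2$.

By (6.2) and lower semicontinuity, $D_2(u_i^\varepsilon,u_k^\varepsilon)\to W(\mu_i,\mu_k)$ as $\varepsilon\downarrow0$. We conclude by Theorem 5.1(i). ∎

Convex optimization in Hadamard spaces [2, 22] thus applies to these distances. We record two standard consequences.

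**Corollary 6.2.** *Suppose that $d=1$, and let $X$ be a component of $W$. Then the following hold:*

(i) *Let $\omega_1,\dots,\omega_n$ be nonnegative weights with sum $1$. For every family $(\mu_i)$ in $X$, the function $\sum_i\omega_iW(\cdot,\mu_i)^2$ has a unique minimizer. The minimizers associated with two families $(\mu_i)$ and $(\mu_i')$ are at distance at most $\sum_i\omega_iW(\mu_i,\mu_i')$.*

(ii) *Let $\mathcal E\colon X\to\,]-\infty,+\infty]$ be proper, lower semicontinuous, and geodesically convex, and let $h>0$. Then the minimizing movement step $\mu\mapsto\operatorname{argmin}\big(\mathcal E+W(\cdot,\mu)^2/(2h)\big)$ is well defined and nonexpansive.*

Item (ii) covers the convex internal energies studied in [9].

To examine the remaining curvature bounds, we expand $W$ near a constant density. The coefficient below has formal antecedents in [14, 16, 20]; what we need is its validity for the actual distance. Let $E_n$ be the span of the nonconstant functions $\prod_{i=1}^d\cos(\pi k_ix_i)$ with $0\le k_i\le n$. Let $\mathbb P$ be the projection onto the orthogonal complement of the gradients in $L^2(\Omega;\mathbb R^d)$.

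**Proposition 6.3.** *Suppose that $\mathsf m$ is smooth near $\bar\rho\in\,]0,M[$, and fix $n\ge1$. Then there are densities $\rho_\alpha^h$, defined for $\alpha\in E_n$ and small $h$, such that $\rho_0^h=\bar\rho$ and*

$$
W(\rho_\alpha^h,\rho_\beta^h)^2=h^2\,\mathsf m(\bar\rho)\|\nabla\alpha-\nabla\beta\|_{L^2}^2-\frac{h^4}3\mathcal R(\alpha,\beta)+O(h^5),
\tag{6.3}
$$

*where, with $\mathsf m$ and its derivatives evaluated at $\bar\rho$,*

$$
\mathcal R(\alpha,\beta)=\frac{\mathsf m^2\mathsf m''}{2}\,\|\Delta\alpha\,\nabla\beta-\Delta\beta\,\nabla\alpha\|_{L^2}^2+\frac{3\mathsf m(\mathsf m')^2}{4}\,\|\mathbb P[\nabla\alpha,\nabla\beta]\|_{L^2}^2.
\tag{6.4}
$$

*Proof.* Let $\Pi$ be the $L^2$ projection onto $E_{4n}$. Equip a neighborhood of $\bar\rho$ in $\bar\rho+E_{4n}$ with the Riemannian metric whose cometric is $\int\mathsf m(\rho)\nabla\phi\cdot\nabla\psi$, for $\phi,\psi\in E_{4n}$. Denote its distance by $D$. Its geodesics solve

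$$
\partial_t\rho=-\Pi\operatorname{div}(\mathsf m(\rho)\nabla\phi),\qquad
\partial_t\phi=-\tfrac12\Pi\big(\mathsf m'(\rho)|\nabla\phi|^2\big).
\tag{6.5}
$$

Let $\rho_\alpha^h$ be the point reached at time $1$ from $(\bar\rho,h\alpha)$.

We first compute the curvature at $\bar\rho$. Set $X=\nabla\alpha$ and $Y=\nabla\beta$. The vector fields dual to the constant forms $\alpha$ and $\beta$ are $A=-\Pi\operatorname{div}(\mathsf m(\rho)X)$ and $B=-\Pi\operatorname{div}(\mathsf m(\rho)Y)$. In Lemma 2.4(ii), $\Pi$ acts only on polynomials of degree at most $2n$, and so it only removes constants. For $f\in\{|X|^2,X\cdot Y,|Y|^2\}$, integration by parts gives

$$
AB\int\mathsf m(\rho)f=\mathsf m^2\mathsf m''\int f\,\Delta\alpha\,\Delta\beta+\mathsf m(\mathsf m')^2\int X(Yf),
$$

and similarly for $AA$, $BA$, and $BB$. Moreover, $d\int\mathsf m(\rho)f=\mathsf m'\Pi f$.

The terms containing $\mathsf m''$ add up to the first term of (6.4). The remainder of $\mathcal R_1+\mathcal R_2$ is $\mathsf m(\mathsf m')^2$ times the integral of the same expression for $d\alpha$ and $d\beta$ in Euclidean space. By Lemma 2.4(ii) applied in $\mathbb R^d$, that expression equals $\frac34|[X,Y]|^2$. Finally, $[A,B]=\pm\mathsf m\mathsf m'\operatorname{div}[X,Y]$ has squared norm $\mathsf m(\mathsf m')^2\|(\mathrm{Id}-\mathbb P)[X,Y]\|_{L^2}^2$. This gives (6.4). By Lemma 2.4(i), (6.3) holds with $D$ in place of $W$.

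It remains to compare the two distances. The geodesic $(\rho,\phi)$ from $\rho_\alpha^h$ to $\rho_\beta^h$ depends smoothly on $h$. At order $k$ in $h$, (6.5) is a linear system which is diagonal in the cosine basis. Its sources are products of lower-order coefficients whose orders add up to $k$. Induction, first for the geodesics issued from $\bar\rho$ and then for $(\rho,\phi)$, shows that the coefficients of order $k\in\{1,\dots,4\}$ lie in $E_{kn}$. After adding a function of time to $\phi$, we therefore have, uniformly,

$$
\partial_t\rho+\operatorname{div}(\mathsf m(\rho)\nabla\phi)=O(h^5),\qquad
\partial_t\phi+\tfrac12\mathsf m'(\rho)|\nabla\phi|^2=O(h^5).
\tag{6.6}
$$

The first residual has zero mean, and solving a Neumann problem corrects it by a flux of size $O(h^5)$. The corrected curve is admissible, whence $W^2\le D^2+O(h^5)$.

Conversely, Young's inequality and the concavity of $\mathsf m$ give

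$$
\frac{|\tilde\jmath|^2}{2\mathsf m(\tilde\rho)}\ge\tilde\jmath\cdot\nabla\phi-\tfrac12\big(\mathsf m(\rho)+\mathsf m'(\rho)(\tilde\rho-\rho)\big)|\nabla\phi|^2.
$$

This affine minorant also bounds the action of singular measures from below. By the continuity equation and the second relation in (6.6), its integral has the same value, up to $O(h^5)$, on all admissible curves $(\tilde\rho,\tilde\jmath)$ with the given endpoints. On the corrected curve, that value is $D^2/2+O(h^5)$. Hence $W^2\ge D^2-O(h^5)$. ∎

**Theorem 6.4.** *Suppose that $\mathsf m$ is smooth on $]0,M[$, and let $\bar\rho\in\,]0,M[$. Then the following hold:*

(i) *If $\mathsf m''(\bar\rho)<0$, then $W$ has no lower curvature bound in any neighborhood of $\bar\rho$.*

(ii) *If $d\ge2$ and $\mathsf m'(\bar\rho)\neq0$, then $W$ has no upper curvature bound in any neighborhood of $\bar\rho$.*

(iii) *Every component of $W$ has curvature locally bounded above if and only if $d=1$ or $\mathsf m$ is constant. In these cases, every component is a Hadamard space.*

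*Proof.* Replacing $(\alpha,\beta)$ by $(\alpha(k\,\cdot)/k,\beta(k\,\cdot)/k)$, where $k$ is a positive integer, preserves the quadratic term of (6.3) and multiplies $\mathcal R$ by $k^2$. Apply Lemma 2.3(i) to the densities indexed by $(\alpha,\beta,-\alpha,-\beta)$, and Lemma 2.3(ii) to those indexed by $(\alpha,\beta,-\alpha-\beta,0)$. In both inequalities, the terms of order $h^2$ cancel. Letting $h\downarrow0$ and then $k\to+\infty$, we find that an upper curvature bound forces $\mathcal R\le0$, and a lower bound forces $\mathcal R\ge0$.

(i): Take $\alpha=\cos\pi x_1$ and $\beta=\cos2\pi x_1$. Their bracket $[\nabla\alpha,\nabla\beta]$ is a gradient, so $\mathcal R(\alpha,\beta)<0$.

(ii): We construct functions of $(x_1,x_2)$ for which the first term of (6.4) is arbitrarily small while the second stays away from zero. Let $G$ be an open disc with closure in $]0,1[^2$, from which two disjoint closed interior discs have been removed. Let $f$ and $g$ be harmonic in $G$, equal to $1$ on the first and second inner circle respectively, and equal to $0$ on the other boundary circles.

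The curl of $[\nabla f,\nabla g]$ is twice an off-diagonal entry of the commutator of the Hessians of $f$ and $g$. Suppose that it vanishes in $G$. Commuting trace-free symmetric $2\times2$ matrices are linearly dependent, so the meromorphic function $\partial_z^2f/\partial_z^2g$ is real, and hence equal to a constant $\lambda$. Then $f-\lambda g$ is affine. This is impossible, since it equals $0$ on the outer circle and $1$ on the first inner circle. Therefore $[\nabla f,\nabla g]$ has a nonzero scalar product with some smooth divergence-free field compactly supported in $G$.

Let $\delta$ be the distance to $\partial G$. Near each boundary circle, write $f=c+\delta\tilde f$ and $g=c'+\delta\tilde g$, where $c,c'$ are constants and $\tilde f,\tilde g$ are smooth. Set $\eta(\delta)=\delta\chi(\delta/\varepsilon)$, where $\chi$ is smooth, vanishes near $0$, and equals $1$ on $[1,+\infty[$. Define

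$$
\alpha=c+\eta(\delta)\tilde f,\qquad\beta=c'+\eta(\delta)\tilde g
$$

in the layers $\delta<\varepsilon$. Set $(\alpha,\beta)=(f,g)$ in the rest of $G$, and extend these functions by their boundary constants outside $G$. In the layers,

$$
\nabla\alpha=\eta'\tilde f\,\nabla\delta+O(\varepsilon),\qquad\Delta\alpha=\eta''\tilde f+O(1),
$$

with $\eta'=O(1)$ and $\eta''=O(1/\varepsilon)$, and likewise for $\beta$. The leading terms in $\Delta\alpha\nabla\beta-\Delta\beta\nabla\alpha$ cancel. This field is thus bounded in the layers and vanishes elsewhere, so the first term of (6.4) is $O(\varepsilon)$. The fixed divergence-free field above bounds the second term below by a positive constant. Hence $\mathcal R(\alpha,\beta)>0$ for small $\varepsilon$.

The functions $\alpha$ and $\beta$ have smooth even periodic extensions, and $\mathcal R$ is continuous in $C^2$. After subtracting their means, we may therefore approximate them by elements of some $E_n$ while keeping $\mathcal R>0$.

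(iii): If $\mathsf m$ is constant, $W$ is a multiple of the $H^{-1}$ distance, and each component is isometric to a closed convex subset of a Hilbert space. The other cases follow from (ii) and Theorem 6.1. ∎

Our last application uses the dependence of $s$ on the position. The $L^2$ *metric* assigns to a variation of a compact spacelike hypersurface the integral of its squared normal speed with respect to the induced volume.

**Theorem 6.5.** *Consider a globally hyperbolic spacetime with compact Cauchy hypersurfaces. Equip its smooth spacelike Cauchy hypersurfaces with the path distance of the $L^2$ metric. Then the completion of every component is a Hadamard space.*

*Proof.* By [4], the spacetime is isometric to $\mathbb R\times\Sigma$ with a metric $-N(x,r)^2dr^2+g_r$, where $\Sigma$ is a closed manifold. Its smooth spacelike Cauchy hypersurfaces are the graphs of the smooth functions $u$ such that $N|\nabla u|_{g_r}<1$ at $r=u(x)$. Let $J(x,r)\,dx$ be the volume element of $g_r$, and set

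$$
\sigma(x,r,y)=\sqrt{1-N^2|y|_{g_r}^2}\quad\text{on}\quad\mathcal O=\{N|y|_{g_r}<1\}.
$$

A variation $\dot u$ has normal speed $N\dot u/\sigma$, and the induced volume element is $\sigma J\,dx$. The $L^2$ metric is therefore $\int_\Sigma\dot u^2/s\,dx$ with $s=\sigma/(N^2J)$. This function is positive, continuous, and concave in $y$. It is also bounded when $r$ is bounded. The conclusion follows from Theorem 5.1(ii)–(iv). ∎

No energy condition or curvature assumption on the spacetime is required.

## 7 Concluding remarks

Concavity of the scaling function makes the perspective convex, and we have shown that it also makes the distance $D_2$ nonpositively curved. The argument relies on the scalar nature of the state, through maxima, minima, and passage times. Transport on an interval has this structure. Theorem 6.4 shows that the conclusion fails for transport in higher dimensions.

Three questions are not settled here. First, our estimate does not cover base functions $|\cdot|^p$ with $1<p<2$. Second, we have not identified the points added by the completion in Theorem 6.5. Third, it would be of interest to know whether the discrete transport distances discussed in [5] satisfy (2.1) when the underlying graph is a path.

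## References

[1] L. Ambrosio, N. Gigli, and G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[2] M. Bačák, *Convex Analysis and Optimization in Hadamard Spaces*, De Gruyter, 2014.

[3] I. D. Berg and I. G. Nikolaev, Quasilinearization and curvature of Aleksandrov spaces, *Geom. Dedicata* 133 (2008), 195–218.

[4] A. N. Bernal and M. Sánchez, Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes, *Comm. Math. Phys.* 257 (2005), 43–50.

[5] L. M. Briceño-Arias, P. L. Combettes, and F. J. Silva, Perspective functions with nonlinear scaling, arXiv:2210.16937.

[6] M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[7] D. Burago, Y. Burago, and S. Ivanov, *A Course in Metric Geometry*, AMS, 2001.

[8] E. Calabi and X. X. Chen, The space of Kähler metrics II, *J. Differential Geom.* 61 (2002), 173–193.

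[9] J. A. Carrillo, S. Lisini, G. Savaré, and D. Slepčev, Nonlinear mobility continuity equations and generalized displacement convexity, *J. Funct. Anal.* 258 (2010), 1273–1309.

[10] J. A. Carrillo, L. Wang, and C. Wei, Structure preserving primal dual methods for gradient flows with nonlinear mobility transport distances, arXiv:2303.16534.

[11] T. Darvas, The Mabuchi geometry of finite energy classes, *Adv. Math.* 285 (2015), 182–219.

[12] J. Dolbeault, B. Nazaret, and G. Savaré, A new class of transport distances between measures, *Calc. Var. Partial Differential Equations* 34 (2009), 193–231.

[13] P. Enflo, On the nonexistence of uniform homeomorphisms between $L_p$-spaces, *Ark. Mat.* 8 (1969), 103–105.

[14] W. Li, Geometric calculations on density manifolds from reciprocal relations in hydrodynamics, arXiv preprint, 2025.

[15] S. Lisini and A. Marigonda, On a class of modified Wasserstein distances induced by concave mobility functions defined on bounded intervals, *Manuscripta Math.* 133 (2010), 197–224.

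[16] J. Lott, Some geometric calculations on Wasserstein space, *Comm. Math. Phys.* 277 (2008), 423–437.

[17] M. Micheli, P. W. Michor, and D. Mumford, Sobolev metrics on diffeomorphism groups and the derived geometry of spaces of submanifolds, *Izv. Math.* 77 (2013), 541–570.

[18] P. W. Michor and D. Mumford, Vanishing geodesic distance on spaces of submanifolds and diffeomorphisms, *Doc. Math.* 10 (2005), 217–245.

[19] D. Monclair, The Riemannian geometry of the space of compact spacelike Cauchy hypersurfaces, arXiv preprint, 2023.

[20] F. Otto, The geometry of dissipative evolution equations: the porous medium equation, *Comm. Partial Differential Equations* 26 (2001), 101–174.

[21] T. Sato, An alternative proof of Berg and Nikolaev's characterization of CAT(0)-spaces via quadrilateral inequality, *Arch. Math.* 93 (2009), 487–490.

[22] K.-T. Sturm, Probability measures on metric spaces of nonpositive curvature, *Contemp. Math.* 338 (2003), 357–390.
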